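\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{theo}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\title{Poisson boundary of the relativistic diffusion\\ in Robertson--Walker space-times with arbitrary expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Poisson boundary of the relativistic diffusion in every warped product space-time with a finite future horizon, for an arbitrary expansion function and an arbitrary complete fiber. We also determine it in every spatially flat, expanding Robertson--Walker space-time, with no convexity or growth assumption. When the horizon is infinite, exactly five boundaries occur, and explicit series decide between them. We deduce a necessary and sufficient condition for the Poisson and causal boundaries of these flat space-times to agree.
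\end{abstract}

\section{Introduction}

On a Lorentz manifold, the role of Brownian motion is played by the \emph{relativistic diffusion} of Dudley \cite{Du} and Franchi and Le Jan \cite{FLJ}, a random perturbation of the timelike geodesic flow. A basic problem is to compute its Poisson boundary and to compare it with the geometry at infinity, for instance with the causal boundary of \cite{GKP}. In Minkowski space-time the two boundaries agree, by a theorem of Bailleul \cite{Ba}. The first result in non-constant curvature is due to Angst. It concerns Robertson--Walker (RW) space-times $I\times_\alpha M$, whose metric is $-\dd t^2+\alpha(t)^2g_M$.

\begin{theo}[\cite{A15}]\label{th.old}
Let $M=\R^3$ and $I=(0,\infty)$. Suppose that $H=\alpha'/\alpha$ is non-increasing and has a positive limit. Then the spatial position converges to a point $x_\infty$, which generates the Poisson boundary.
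\end{theo}

The strongest extension that we know is that of Angst and Tardif \cite{AT20}, which builds on the pathwise results of \cite{A16} and on the d\'evissage method of \cite{AT16}. There $M$ has constant curvature, and $\alpha$ is log-concave and satisfies additional conditions on its growth. When the horizon is finite, that is $\int^\infty \dd t/\alpha<\infty$, the boundary is found to be $M$ or its unit tangent bundle, according to the integrability of $H^3$. When the horizon is infinite and $M=\R^d$, it is found to be the space of light rays, provided that $tH(t)\to c\in(0,1]$. Spherical and hyperbolic fibers with an infinite horizon are also considered in \cite{AT20}.

We remove the assumptions on $\alpha$ and $M$ when the horizon is finite. In the flat case we keep only the assumption that the universe does not contract.

\begin{theo}[Theorem \ref{th.finite} below]
Let $M$ be any complete connected Riemannian manifold of dimension $d\ge2$, and let $\alpha$ be any positive $C^1$ function on an open interval, with a finite future horizon. Then the Poisson boundary is $M$, $T^1M$ or $TM$. It is $TM$ if and only if $\alpha+\alpha^2$ is integrable at the future end. If $\alpha$ is non-decreasing on $(0,\infty)$, an explicit integral decides between $M$ and $T^1M$.
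\end{theo}

\begin{theo}[Theorem \ref{th.flat} below]
Let $M=\R^d$, $d\ge2$, and let $\alpha$ be any positive non-decreasing $C^1$ function on $(0,\infty)$ with an infinite horizon. Then the Poisson boundary is the space of light rays, the space of null hyperplanes, the sphere of directions, $\R^d$, or a point. Explicit series decide which, and all five cases occur for log-concave functions $\alpha$.
\end{theo}

Whether the Poisson and causal boundaries agree beyond Theorem \ref{th.old} is asked in \cite{A15}, and examples where they differ are given in \cite{AT20}. Corollary \ref{cor.causal} answers the question for all flat expanding space-times. Our results also show that the condition $H^3\in L^1$ needs a logarithmic correction in the physical dimension $d=3$. They show as well that the diffusion may converge in space although every light ray escapes to infinity. We do not treat infinite horizons when the fiber is curved or when $\alpha$ is not monotone.

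We follow \cite{A15} in first solving the problem for a subdiffusion by coupling, and then adding the position. Three further arguments are needed. The invariance of the Liouville measure on the frame bundle replaces the group of symmetries used in \cite{A15,AT16}. Two-sided estimates show that the clock of the direction process behaves like a weighted sum of independent Pareto variables. Finally, an integration by parts and Bessel's inequality show that the coordinates which do not converge carry no information.

Section \ref{sec.back} sets up the notation, Section \ref{sec.res} contains the statements and the examples, and Section \ref{sec.proofs} the proofs.

\section{Geometric and probabilistic background}\label{sec.back}

Let $(M,g_M)$ be a smooth, connected, complete Riemannian manifold of dimension $d\ge2$, and put $\lambda=(d-1)/2$. Let $\alpha$ be a positive $C^1$ function on an open interval $I$ with upper end $T\le\infty$. Fix $t_0\in I$ and define the conformal time
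\[
\eta(t)=1+\int_{t_0}^t\frac{\dd t'}{\alpha(t')}.
\]
The horizon is \emph{finite} if $\eta(T)<\infty$. We call the space-time \emph{expanding} if $I=(0,\infty)$ and $\alpha$ is non-decreasing, and we then take $t_0=1$.

The relativistic diffusion lives on the future unit tangent bundle. Its generator is $\mathcal L_0+\frac{\sigma^2}2\Delta_{\mathcal V}$, where $\mathcal L_0$ generates the geodesic flow and $\Delta_{\mathcal V}$ is the vertical Laplacian. Multiplying $t$, $\alpha$ and the proper time $s$ by $\sigma^2$, we may and do assume that $\sigma=1$. We use the momentum and the energy
\[
p=\alpha^2\,\frac{\dd x}{\dd s}\in T_xM,\qquad E=\alpha\,\frac{\dd t}{\dd s}=\sqrt{\alpha^2+|p|^2},
\]
where norms refer to $g_M$. The geodesic flow moves $p$ by parallel transport along $x$, and $\Delta_{\mathcal V}$ has the same expression in every orthonormal frame. Hence, if $u$ is a parallel orthonormal frame along $x$ and $p=uq$ with $q\in\R^d$, the equations of \cite{FLJ,A16} become
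\begin{equation}\label{eq.q}
\dd q=\tfrac d2\,q\,\dd s+q\,\dd W^0_s+\alpha\,\dd W_s,\qquad \dd s=\frac\alpha E\,\dd t,\qquad
\frac{\dd u}{\dd t}=\frac1{\alpha E}\sum_{i=1}^d q^i\,\mathcal H_i(u).
\end{equation}
Here $(W^0,W)$ is a Brownian motion in $\R^{1+d}$, and the $\mathcal H_i$ are the standard horizontal vector fields of the orthonormal frame bundle $OM$. \emph{We index all processes by the cosmic time $t$.} In this time, $q$ solves an autonomous equation whose coefficients are smooth in $q$ and grow at most linearly, locally uniformly in $t$. So the process is well defined for all $t<T$.

Write $q=\rho\Theta$ with $\rho=|q|$. The \emph{clock} $C$ and the \emph{length} $A$ are given by
\[
\dd C=\frac{\alpha^2}{\rho^2}\,\dd s,\qquad \dd A=\frac\rho E\,\dd\eta,\qquad\text{so that}\quad \dd x=u\Theta\,\dd A .
\]
It\^o's formula gives, for a real Brownian motion $B$,
\begin{equation}\label{eq.rho}
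\dd\log\rho=\frac E\rho\,\dd B_s+\lambda\,\dd s+\Big(\lambda-\frac12\Big)\dd C .
\end{equation}
The bracket of $\log\rho$ is $U=s+C$. Since the drift is non-negative, $\log\rho$ cannot tend to $-\infty$. As in \cite{A15,A16}, we have the skew product $\Theta_t=\vartheta(C_t)$, where $\vartheta$ is a Brownian motion on $\mathbb S^{d-1}$ independent of $\rho$. Its drift, in $\R^d$, is $-\lambda\vartheta$. The processes $\rho$ and $E$ determine each other, and they determine $C$ and $A$.

Cosmic time is an increasing coordinate of the diffusion. The invariant sigma field is therefore the tail sigma field $\bigcap_{t<T}\sigma((x_{t'},p_{t'}),\,t'\ge t)$. We say that a tail variable $\ell$ \emph{generates the Poisson boundary} if, for every bounded tail variable $Z$, there is a bounded Borel function $\psi$ such that $Z=\psi(\ell)$ almost surely, for every starting point $z$. Equivalently, the bounded harmonic functions are the functions $z\mapsto\E_z[\psi(\ell)]$.

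\section{Statement of the results}\label{sec.res}

In an expanding space-time, we put
\[
\tau(t)=\int_0^t\alpha(t')\,\dd t',\qquad h=\frac\alpha\tau .
\]
The function $h$ is an averaged version of the Hubble function $H$. Let $X$ be a Pareto variable, with $\PP(X>x)=x^{-\lambda}$ for $x\ge1$, and let
\[
\Phi_k(y)=\E\big[\min(1,yX)^k\big],\qquad k=1,2.
\]
As $y\to0$, $\Phi_k(y)$ is of order $y^{\min(k,\lambda)}$ if $k\ne\lambda$, and of order $y^k\log(1/y)$ if $k=\lambda$. In particular, $\Phi_1(y)$ is of order $\sqrt y$ for $d=2$, $y\log(1/y)$ for $d=3$, and $y$ for $d\ge4$.

\subsection{Finite horizon}

\begin{thm}\label{th.finite}
Suppose that $\eta(T)<\infty$. Then $x_t$ converges to a point $x_\infty\in M$, and the following holds.
\begin{enumerate}
\item If $\int^T(\alpha+\alpha^2)\,\dd t<\infty$, then $p_t$ converges to a non-zero vector $p_\infty$, and $(x_\infty,p_\infty)\in TM$ generates the Poisson boundary.
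\item Otherwise one of two cases holds, and which one depends neither on the starting point nor on the fiber of dimension $d$.
\begin{enumerate}
\item The clock converges almost surely. Then $p_t/|p_t|$ has a limit $\theta_\infty$, and $(x_\infty,\theta_\infty)\in T^1M$ generates the Poisson boundary.
\item The clock diverges almost surely. Then $x_\infty$ generates the Poisson boundary.
\end{enumerate}
\item In an expanding space-time, (a) holds if $\int^\infty\Phi_1(h^2)\,h\,\dd t<\infty$, and (b) holds otherwise.
\end{enumerate}
\end{thm}

Under the hypotheses of Theorem \ref{th.old} we have $h\ge\lim H>0$, so (b) holds. The first point covers the Big Crunch models $\alpha=(T-t)^c$, $0<c<1$.

\begin{rmk}\upshape
Let $H(t)=t^{-1/3}(\log t)^{-b}$ for large $t$, so that $h\sim H$. Then $H^3$ is integrable if and only if $b>1/3$, and this is the condition for (a) when $d\ge4$. When $d=3$, the condition is $\int^\infty H^3\log(1/H)\,\dd t<\infty$, that is $b>2/3$. For $d=3$ and $1/3<b\le2/3$, the direction thus has no limit, although $H^3\in L^1$. The dichotomy stated in Theorem 6 of the arXiv version of \cite{AT20} must be amended accordingly.
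\end{rmk}

\subsection{Flat expanding space-times with an infinite horizon}

In an expanding space-time, define $t_n$ by $\tau(t_n)=2^n$, and let $\alpha_n,\eta_n,h_n$ be the values of $\alpha,\eta,h$ at $t_n$. Since $\dd\eta=\dd\tau/\alpha^2$ and $\alpha$ is non-decreasing, we have $\eta_{n+1}-\eta_n\le2^n\alpha_n^{-2}$ and $\eta_n\ge(2^n-\tau(1))\alpha_n^{-2}$. We only consider indices $n\ge n_0$, where $n_0$ is so large that $t_{n_0-1}\ge1$ and
\begin{equation}\label{eq.doubling}
\eta_{n+1}\le3\eta_n\qquad(n\ge n_0).
\end{equation}
Put $c_n=\sum_{j\le n}\Phi_1(h_j^2)$ and
\begin{align*}
S_k&=\sum_n\Phi_1(\eta_n^kh_n^2),\qquad k=0,1,2,\\
S_*&=\sum_n\Phi_2(\eta_nh_n^2)+\sum_{n\le m}\frac{\eta_n}{\eta_m}\,\Phi_1(\eta_nh_n^2)\,\Phi_1(\eta_mh_m^2),\\
R&=\sum_{i\ge0}\Big(\sum_{n:\ i\le c_n<i+1}(\eta_{n+1}-\eta_n)\Big)^2 .
\end{align*}
We have $S_0\le S_1\le S_2$ and $S_*\le S_1+S_1^2$. On $[t_n,t_{n+1}]$ we have $h_n/2\le h\le2h_{n+1}$, and the integral of $h$ is $\log2$. Therefore $S_0<\infty$ if and only if $\int^\infty\Phi_1(h^2)h\,\dd t<\infty$.

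\begin{thm}\label{th.flat}
Suppose that $M=\R^d$, that the space-time is expanding and that the horizon is infinite. The direction $\Theta_t=p_t/|p_t|$ has a limit $\Theta_\infty$ if and only if $S_0<\infty$. Exactly one of the following cases holds.
\begin{enumerate}
\item $S_2<\infty$. Then $x_t-\eta(t)\Theta_t$ has a limit $y_\infty$, and $(\Theta_\infty,y_\infty)$ generates the Poisson boundary.
\item $S_0<\infty$, $S_*<\infty$ and $S_2=\infty$. Then there are deterministic numbers $\gamma_n$ such that $\eta_n-\langle x_{t_n},\Theta_\infty\rangle-\gamma_n$ converges in probability to a limit $\delta_\infty$, and $(\Theta_\infty,\delta_\infty)$ generates the Poisson boundary. One can take $\gamma_n=0$ if and only if $S_1<\infty$.
\item $S_0<\infty$ and $S_*=\infty$. Then $\Theta_\infty$ generates the Poisson boundary.
\item $S_0=\infty$ and $R<\infty$. Then $x_t$ has a limit $x_\infty\in\R^d$, which generates the Poisson boundary.
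\item $S_0=\infty$ and $R=\infty$. Then every bounded harmonic function is constant.
\end{enumerate}
\end{thm}

Let $\xi_\infty$ be the point of the causal boundary defined by the path, that is, its chronological past.

\begin{cor}\label{cor.causal}
In a flat expanding space-time, $\xi_\infty$ generates the Poisson boundary if and only if one of the following holds:
\begin{enumerate}
\item the horizon is finite and $S_0=\infty$;
\item the horizon is infinite and $S_1<\infty=S_2$;
\item the horizon is infinite and $S_0=R=\infty$, in which case both are trivial.
\end{enumerate}
\end{cor}

\subsection{Examples}

For $\alpha=t^c$ with $0<c\le1$, case 1 of Theorem \ref{th.flat} holds, as in \cite{AT20}. For $\alpha=1$, case 2 holds with $\gamma_n=0$, as in \cite{Ba}. The transition takes place on a logarithmic scale. If $\alpha=(\log t)^c$ for large $t$, then $\eta_nh_n\asymp n^{-c}$. For $d\ge3$, case 1 then holds if $c>1/2$, and case 2 holds if $0<c\le1/2$.

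The remaining cases come from alternating slow and fast expansion. Take $b_j=1$ or $b_j=1/j$, a large number $a_1$, and large integers $N_j$ to be chosen. During the $j$-th epoch, let $H$ be equal to $H_j=1/(a_jb_j)$, while $\alpha$ grows from $a_j$ to $a_{j+1}=2^{N_j}a_j$. After rounding the corners, $\alpha$ is smooth and log-concave. The epoch has conformal duration of order $b_j$, so the horizon is infinite. During the epoch,
\[
\frac1h=\frac1{H_j}-\frac{a_j}{\alpha}\Big(\frac1{H_j}-\frac1{h_{\rm start}}\Big).
\]
Thus $h_n$ first decreases geometrically from order $H_{j-1}$ to order $H_j$, and then stays of order $H_j$ for $N_j+O(1)$ indices. With the choices below, $H_j$ decays faster than exponentially, and the transitions make a finite contribution to $S_0$, $S_1$ and $S_2$.
\begin{itemize}
\item Let $N_j=\lceil1/\Phi_1(H_j^2)\rceil$. Each epoch increases $c_n$ by an amount of order one, so $S_0=\infty$, and $R$ converges with $\sum b_j^2$. We obtain case 4 for $b_j=1/j$ and case 5 for $b_j=1$.
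\item Let $b_j=1$ and $N_j=\lceil z_j/\Phi_1(jH_j^2)\rceil$. Then $\eta\asymp j$ in the $j$-th epoch. For $z_j=1/j$ we have $S_0<\infty$ and $\sum_{i\le j}(i/j)z_iz_j=\infty$, which is case 3. For $z_j=1/(j\log(j+1))$ and $d\ge3$ we have $S_*<\infty=S_1$, which is case 2 with a necessary renormalization.
\end{itemize}

\begin{rmk}\upshape
Franchi and Le Jan conjectured that the Poisson boundary consists of equivalence classes of light rays; see the formulation in \cite{AT20}. Each of the five spaces in Theorem \ref{th.flat} is indeed a quotient of the space of light rays $t\mapsto y+\eta(t)\theta$. However, the diffusion need not be asymptotic to a light ray. In case 4 it converges in space, whereas every light ray escapes to infinity. In the first case of Theorem \ref{th.finite}, the boundary records the norm $|p_\infty|$ in addition to a light ray.
\end{rmk}

\section{Proofs of the results}\label{sec.proofs}

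The letters $K$ and $\kappa$ denote positive constants which may change from line to line. An inequality between stochastic differentials means that their difference is non-decreasing. We use the following classical facts.
\begin{itemize}
\item \emph{Dufresne's identity} \cite{Df}. If $\beta$ is a Brownian motion and $\mu>0$, then $2\int_0^\infty e^{-2(\beta_v+\mu v)}\dd v$ has the law of the inverse of a Gamma variable of parameter $\mu$.
\item For $a>0$, the process $\beta_v+\mu v$ hits $-a$ with probability $e^{-2\mu a}$. Conditioned to do so, it has drift $-\mu$ until the hitting time.
\item \emph{Jeulin's lemma} \cite{Je}, in its simplest form. If $\nu$ is an infinite sigma-finite measure and $\PP(G_i)\ge1/2$ for all $i$, then $\int1_{G_i}\,\nu(\dd i)=\infty$ with probability at least $1/2$. Otherwise the integral would be bounded on an event of probability larger than $1/2$, and integrating over this event gives a contradiction.
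\end{itemize}

\subsection{Reduction to one initial law}

Let $m$ be the Liouville measure of $OM$. The fields $\mathcal H_i$ preserve $m$, and so does the right action of $O(d)$. Since $M$ is complete, the last equation in \eqref{eq.q} defines, for each path $q$, a flow of diffeomorphisms of $OM$ which preserve $m$.

Let $\PP$ be the law of the process started at time $t_0$, with $q_{t_0}$ standard Gaussian and $u_{t_0}$ independent, with a law equivalent to $m$. In the flat case we take instead $u=\mathrm{Id}$ and $x_{t_0}$ Gaussian. The functionals $C$ and $A$ start from zero at $t_0$. Under $\PP$, the motion $\vartheta$ is stationary.

\begin{lem}\label{lem.ac}
For every starting point $z$ and every $t$ close enough to $T$, the law of $(x_t,p_t)$ under $\PP_z$ is absolutely continuous with respect to its law under $\PP$.
\end{lem}

\begin{proof}
Under $\PP$, the elliptic diffusion $q_t$ has a positive density. Given the path $q$, the law of $u_t$ is equivalent to $m$ (in the flat case, $x_t$ has a positive density). So the law of $(x_t,p_t)$ is equivalent to the volume of $TM$.

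It remains to see that $(x_t,p_t)$ has a density under $\PP_z$. In local coordinates, with $v=\dd x/\dd t$, the equation reads $\dd x=v\,\dd t$, $\dd v=b\,\dd t+a\,\dd W_t$. The coefficients are continuous in $t$ and smooth in $(x,v)$, and $aa^*$ is invertible. By \cite{DM}, such a system has a density at positive times if $a$ and $b$ are bounded, measurable in $t$ and Lipschitz in $(x,v)$, and $aa^*$ is uniformly elliptic. Almost every path stays in one of countably many small coordinate boxes during $[r,t]$, for some rational $r<t$. On that event it coincides with the solution of a globally defined system of this kind, started at time $r$. Hence it avoids any given null set at time $t$.
\end{proof}

By the Markov property, it suffices to prove all our statements under $\PP$, which we use from now on.

\subsection{Poisson boundary of the momentum subdiffusion}

\begin{prop}\label{pro.q}
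\begin{enumerate}
\item If $\int^T(\alpha+\alpha^2)\,\dd t<\infty$, then $q_t$ has a limit $q_\infty\ne0$, which generates the tail sigma field of $q$.
\item Otherwise the tail sigma field of $\rho$ is trivial, so that $C_T$ is almost surely finite or almost surely infinite. In the first case, $\Theta_t$ has a limit $\Theta_\infty$, which generates the tail sigma field of $q$. In the second case, this sigma field is trivial.
\end{enumerate}
\end{prop}

\begin{proof}
1. Use the deterministic time $\int(\alpha+\alpha^2)\,\dd t$, whose range is bounded. In this time the coefficients of the equation for $q$ have uniformly linear growth, and their derivatives in $q$ are bounded on compact subsets of $\R^d\setminus\{0\}$. So $q$ extends continuously to $T$, and $q_\infty\ne0$ by \eqref{eq.rho}. Moreover, the equation generates a local stochastic flow of diffeomorphisms of $\R^d\setminus\{0\}$ \cite[Section 4.7]{Ku}. Let $F_t$ be the flow from time $t$ to time $T$. It is a diffeomorphism between random open sets, and it depends only on the increments of the noise after $t$.

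Let $Z$ be a bounded tail variable of $q$. For $w\ne0$, let $Z^w$ be its value on the path $t\mapsto F_t^{-1}(w)$ if this path is defined near $T$, and $0$ otherwise. By Kolmogorov's zero-one law, $Z^w$ is almost surely equal to the constant $\psi(w)=\E Z^w$. Given the noise, $q_\infty=F_{t_0}(q_{t_0})$ has a density. Fubini's theorem now gives $Z=Z^{q_\infty}=\psi(q_\infty)$ almost surely.

2. If $U_T<\infty$, then $\log\rho$ converges by \eqref{eq.rho}. In that case $\dd U=\alpha E\rho^{-2}\dd t$ is comparable to $(\alpha+\alpha^2)\,\dd t$, which is impossible. So $U_T=\infty$ almost surely.

In the time $t$, the drift of $\log\rho$ is $\frac\alpha E\big(\lambda+(\lambda-\frac12)\alpha^2\rho^{-2}\big)$, a decreasing function of $\rho$. For two independent copies with $\rho^1>\rho^2$ initially, $\log\rho^1-\log\rho^2$ is thus a non-negative local supermartingale until they meet. Its bracket must stay bounded, so they do meet. Hence the tail of $\rho$ is trivial. If $C_T=\infty$, we can next couple the directions by reflection, as in \cite{A15}, and the tail of $q$ is trivial.

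Suppose that $C_T<\infty$, and put
\[
\bar C_t=C_T-C_t,\qquad \hat\vartheta_v=\vartheta(C_T-v).
\]
By reversibility, $\hat\vartheta$ is the beginning of a stationary spherical Brownian motion independent of $\rho$. It starts from $\Theta_\infty$, and $q_t=\rho_t\,\hat\vartheta(\bar C_t)$. For fixed $\rho$, a tail variable $Z$ of $q$ depends only on the germ of $\hat\vartheta$ at $0$. By Blumenthal's law it equals $z(\rho,\Theta_\infty)$, where $z(\rho,\theta)$ is its mean when $\hat\vartheta$ starts from $\theta$. Now $\bar C_t$ depends only on $\rho$ after time $t$. So $z(\cdot,\theta)$ is a tail variable of $\rho$, and it is almost surely constant.
\end{proof}

\subsection{Poisson boundary when the horizon is finite}

We prove the first two points of Theorem \ref{th.finite}. The third will follow from Proposition \ref{pro.clock}. Let $\ell=\ell(q)\in\R^d$ be $q_\infty$, $\Theta_\infty$ or $0$, according to the three cases of Proposition \ref{pro.q}.

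In the conformal time, the equation for $u$ has bounded controls and runs over a bounded interval. So $u_t$ has a limit $u_\infty$. The flow $\varphi_t$ from time $t$ to time $T$ is a diffeomorphism of $OM$ which preserves $m$ and depends only on $q$ after time $t$. We must show that $u_\infty\ell\in TM$, which includes its base point $x_\infty$, generates the Poisson boundary.

Let $\PP^q$ be the law of the path $q$. The measure $\PP$ has the same null sets as $m\otimes\PP^q$, and the map $(u_{t_0},q)\mapsto(u_\infty,q)$ preserves $m\otimes\PP^q$. Let $Z$ be a bounded tail variable. Then $Z=\tilde Z(u_\infty,q)$, where $\tilde Z(w,q)$ is the value of $Z$ on the path $t\mapsto\varphi_t^{-1}(w)\,q_t$ in $TM$. For each frame $w$, the function $\tilde Z(w,\cdot)$ is a tail variable of $q$. By Proposition \ref{pro.q}, there is a bounded Borel function $\psi$ such that
\[
\tilde Z(w,q)=\psi(w,\ell(q))\qquad m\otimes\PP^q\text{-almost everywhere}.
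\]
For $k\in O(d)$, the map $(w,q)\mapsto(wk,k^{-1}q)$ preserves $m\otimes\PP^q$ and $\tilde Z$, and it changes $\ell$ into $k^{-1}\ell$. We may therefore replace $\psi$ by $\int\psi(wk,k^{-1}\ell)\,\dd k$, which depends only on $w\ell\in TM$. Thus $Z$ is almost surely a function of $u_\infty\ell$. \qed

\subsection{Asymptotic behavior of the clock}

From now on the space-time is expanding, so the second point of Proposition \ref{pro.q} applies. Let $\F_n$ be generated by $\rho$ up to time $t_n$, and put
\[
\rho_n=\rho_{t_n},\qquad E_n=E_{t_n},\qquad \Delta_n=C_{t_{n+1}}-C_{t_n},\qquad \Lambda_n=\frac{\rho_n^2}{2^n(2^n+\alpha_n)} .
\]
Since $\dd\tau=E\,\dd s$, It\^o's formula gives
\begin{gather}
\dd E=\frac d2\,\dd\tau+\frac\alpha E\,\dd\alpha+\rho\,\dd B_s,\qquad \dd\langle E\rangle=\frac{\rho^2}E\,\dd\tau,\label{eq.E}\\
\dd\log E\ge\lambda\,\dd s+\frac\rho E\,\dd B_s,\qquad \dd(\rho^2)\le(d+1)E\,\dd\tau+2\rho E\,\dd B_s.\label{eq.logE}
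\end{gather}

\begin{lem}\label{lem.E}
\begin{enumerate}
\item The non-decreasing process $\eta-A$ converges almost surely.
\item For $m\ge n$, we have $\E[\Lambda_m\mid\F_n]\le K_0(1+2^{n-m}\Lambda_n)$. In particular $\sup_n\E\Lambda_n<\infty$.
\item Whatever the value of $E_{n-1}$, we have $\E[E_n^{-2\lambda}\mid\F_{n-1}]\le K2^{-2\lambda n}$.
\item For $m>n$, the laws of $E_m$ given $E_n=e$ and given $E_n=e'$ are at total variation distance at most $2|e-e'|/(2^m-2^n)$.
\end{enumerate}
\end{lem}

\begin{proof}
1. We have $\dd(\eta-A)=\dd s/(E+\rho)$. By \eqref{eq.logE} and $\rho\le E$, the energy grows at least exponentially in $s$.

2. By \eqref{eq.E}, $\E[E_t\mid\F_n]\le\rho_n+\alpha_m+d\,2^{m-1}$ for $t\in[t_n,t_m]$. Then \eqref{eq.logE} gives $\E[\rho_m^2\mid\F_n]\le K\big(\rho_n^2+2^m(2^m+\alpha_m)\big)$, and the claim follows.

3. Let $\theta>0$ and $g=1+\theta(2^n-\tau)/2$. By \eqref{eq.E} and $\rho^2/E\le E$, the process $g^{-d}e^{-\theta E/g}$ is a supermartingale on $[t_{n-1},t_n]$. Hence $\E[e^{-\theta E_n}\mid\F_{n-1}]\le(1+\theta2^{n-2})^{-d}$. Integrate this against $\theta^{d-2}\,\dd\theta$.

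4. Run independent copies $E^1>E^2$ until they meet. Their difference $Y$ has a non-positive drift. Its bracket grows, in the time $\tau$, at a rate at least $E^1-\alpha^2/E^1\ge Y$. So $1-\exp(-2Y/(2^m-\tau))$ is a supermartingale. It tends to $1$ at $t_m$ if the copies have not met by then, which proves the bound.
\end{proof}

The next lemma compares $\Delta_n$ with $h_n^2X$. Note that $\PP(yX>x)=\min(1,y/x)^\lambda$.

\begin{lem}\label{lem.tail}
Let $0<x\le1$, $t\in[t_n,t_{n+1}]$ and $r\ge1$. There are constants $K$ and $\kappa=\kappa(r)$, which do not depend on $n,t,x$, such that
\begin{align*}
\PP(C_t-C_{t_n}>x\mid\F_{n-1})&\le K\,\PP\big(4^{-n}\alpha(t)^2X>x\big),\\
\PP(\Delta_n>\kappa x\mid\F_n)&\ge\kappa\,\PP(h_n^2X>x)\qquad\text{on }\{\Lambda_n\le r\}.
\end{align*}
\end{lem}

\begin{proof}
\emph{Upper bound.} Put $a=\alpha(t)$. From time $t_n$ on, use the clock $\dd v=\rho^2E^{-2}\dd s\le\dd s$. By \eqref{eq.logE}, $E\ge E_ne^{\beta_v+\lambda v}$, where $\beta$ is a Brownian motion independent of $\F_n$. This lower bound stays above $2a$, except on an event of conditional probability at most $(2a/E_n)^{2\lambda}$. Outside that event, $\rho^2\ge\frac34E^2$ on $[t_n,t]$, and
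\[
C_t-C_{t_n}=\int\frac{\alpha^2E^2}{\rho^4}\,\dd v\le\frac{2a^2}{E_n^2}\int_0^\infty e^{-2(\beta_v+\lambda v)}\,\dd v .
\]
Dufresne's identity gives $\PP(C_t-C_{t_n}>x\mid\F_n)\le K(a^2/x)^\lambda E_n^{-2\lambda}$. We conclude with the third point of Lemma \ref{lem.E}.

\emph{Lower bound.} This time use the clock $v=U-U_{t_n}$, which tends to infinity. Let $G_0\ge\rho_n$. By \eqref{eq.rho}, $\rho\le G_v:=G_0e^{\beta_v+\lambda v}$, for another Brownian motion $\beta$ independent of $\F_n$. Consequently
\[
\dd\tau=\frac{\rho^2}E\,\dd v\le\min\Big(G,\frac{G^2}{\alpha_n}\Big)\dd v,\qquad
\dd C=\frac{\alpha^2}{E^2}\,\dd v\ge\frac{\alpha_n^2}{\alpha_n^2+G^2}\,\dd v .
\]
If $h_n\ge1$, take $G_0^2=2r2^n\alpha_n\le2r\alpha_n^2$. With a probability depending only on $r$, we have $G\le2G_0$ for $v\le1/(8r)$. During this time $\tau$ increases by at most $2^n$, and $C$ increases by at least $1/(8r(1+8r))$. This proves the bound in this case.

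If $h_n<1$, take $G_0=\sqrt{2r}\,2^n$ and $z=2^{n-2}\min(1,h_n/\sqrt x)$. Consider the event that $G$ hits $z$ before $\int G\,\dd v$ exceeds $2^{n-1}$, and then stays below $2z$ for one unit of time. On this event, $\tau$ increases by at most $2^{n-1}+2z\le2^n$, and
\[
\Delta_n\ge\frac{\alpha_n^2}{\alpha_n^2+4z^2}\ge\frac{4x}5 .
\]
Its probability is at least
\[
\Big(\frac z{G_0}\Big)^{2\lambda}\;\PP\Big(G_0\int_0^\infty e^{\beta_v-\lambda v}\dd v\le2^{n-1}\Big)\;\PP\Big(\sup_{v\le1}(\beta_v+\lambda v)\le\log2\Big).
\]
The last two factors are positive and do not depend on $n$ or $x$. The first is a constant multiple of $\PP(h_n^2X>x)$.
\end{proof}

Integrating these tails, we get for $w\ge1$ and $k=1,2$
\begin{equation}\label{eq.mom}
\begin{aligned}
\E[\min(1,w\Delta_n)^k\mid\F_{n-1}]&\le K\,\Phi_k(wh_{n+1}^2),\\
\E[\min(1,w\Delta_n)^k\mid\F_n]&\ge\kappa(r)\,\Phi_k(wh_n^2)\,1_{\{\Lambda_n\le r\}}.
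\end{aligned}
\end{equation}
Let $(w_n)$ be deterministic and non-decreasing, with $w_n\ge1$. Then, almost surely,
\begin{equation}\label{eq.series}
\sum_n\min(1,w_n\Delta_n)^k<\infty\iff\sum_n\Phi_k(w_nh_n^2)<\infty .
\end{equation}
Indeed, if the right-hand series converges, the left-hand one has a finite mean. Suppose that the right-hand series diverges, and choose $r$ such that $\PP(\Lambda_n\le r)\ge1/2$ for all $n$. By Jeulin's lemma and the conditional Borel--Cantelli lemma, the left-hand series diverges with positive probability. It then diverges almost surely, because the tail of $\rho$ is trivial.

Two more functionals of $\rho$ will govern the position:
\[
\mathcal R=\iint e^{-|C_t-C_{t'}|}\,\dd A_t\,\dd A_{t'},\qquad
\mathcal S=\iint\min(\eta(t),\eta(t'))^2\,\dd C_t\,\dd C_{t'} .
\]
If $a_k$ is the increase of $A$ while $C\in[k,k+1]$, then $\mathcal R\asymp\sum a_k^2$. In particular $\{\mathcal R<\infty\}$ is a tail event of $\rho$.

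\begin{prop}\label{pro.clock}
The following equivalences hold almost surely.
\begin{enumerate}
\item For $k=0,1,2$, the integral $\int^\infty\eta^k\,\dd C$ is finite if and only if $S_k$ is.
\item If $S_0=\infty$, then $\mathcal R$ is finite if and only if $R$ is.
\item If $S_0<\infty$, then $\mathcal S$ is finite if and only if $S_*$ is. In that case there are deterministic numbers $\gamma_n'$ such that $\int_1^{t_n}\eta\,\dd C-\gamma'_n$ converges in probability.
\end{enumerate}
\end{prop}

\begin{proof}
1. This is \eqref{eq.series} for the first power and the weights $\eta_n^k$, together with \eqref{eq.doubling}.

2. Put $\phi_n=\Phi_1(h_n^2)\le1$. We first show that
\begin{equation}\label{eq.expo}
\E\,e^{-(C_{t_m}-C_{t_n})}\le Ke^{-\kappa(c_m-c_n)},\qquad n\le m,
\end{equation}
by a Lyapunov argument of Harris type (compare \cite{HM}). Fix $r=\max(1,4K_0)$, $r'=4K_0(1+r)$, and $L\ge1$ with $K_02^{-L}\le1/4$. Consider indices $n<m$ with $\sum_{n\le j<m}\phi_j\ge L$, so that $m-n\ge L$. Put
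\[
Y_j=\sum_{n\le i<j}\min(1,\Delta_i),\qquad z=\E[e^{-Y_m}\mid\F_n].
\]
On $\{\Lambda_n\le r\}$ we have $\PP(\Lambda_j>r'\mid\F_n)\le1/4$ for all $j\ge n$. There, by \eqref{eq.mom},
\[
1-z\ge\frac12\sum_{n\le j<m}\E\big[e^{-Y_j}\min(1,\Delta_j)\mid\F_n\big]\ge\kappa\sum_{n\le j<m}\phi_j\,\Big(z-\frac14\Big),
\]
so that $z\le1-\delta$ for a constant $\delta>0$. On $\{\Lambda_n>r\}$ we have $\E[\Lambda_m\mid\F_n]\le\Lambda_n/2$. For a small enough $\eps>0$, these two bounds give a constant $\delta'>0$ such that
\[
\E[e^{-Y_m}(1+\eps\Lambda_m)\mid\F_n]\le(1-\delta')(1+\eps\Lambda_n).
\]
To obtain \eqref{eq.expo}, iterate this over consecutive groups of indices on which $\sum\phi_j\in[L,L+1)$.

Write $l_n=\eta_{n+1}-\eta_n$. By \eqref{eq.expo}, the part of $\mathcal R$ which comes from times after $t_{n_0}$ has mean at most $K\sum_{n\le m}l_nl_me^{-\kappa(c_m-c_n)}\le KR$. So $R<\infty$ implies $\mathcal R<\infty$.

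Conversely, suppose that $R=\infty$, and let $\eps>0$ be small. Group the indices $n$ according to the integer part $i$ of $c_n/\eps$, and let $b_i$ be the sum of the $l_n$ over the $i$-th group. Then $\sum b_i^2=\infty$. Consider a non-empty group $\{n,\dots,m\}$. Let $J_i$ be the interval obtained from $[t_n,t_{m+1}]$ by removing the times $t>t_m$ at which $\alpha(t)>\sqrt\eps\,2^m$. The removed part has conformal length at most $2^{-m}/\eps$, so $\sum\eta(J_i)^2=\infty$. Here $\eta(J)$ is the increase of $\eta$ over $J$, and similarly for $A$ and $C$. We have $\sum_{n\le j<m}\phi_{j+1}<\eps$, so Lemma \ref{lem.tail} gives
\[
\E\min(1,C(J_i))\le K(\eps+\Phi_1(\eps))\le1/2 .
\]
By Jeulin's lemma, $\sum\eta(J_i)^21_{\{C(J_i)<1\}}=\infty$ with positive probability. Since $\eta-A$ converges, the same holds with $A$ in place of $\eta$. This last sum is at most $e\mathcal R$. Thus $\mathcal R=\infty$ with positive probability, hence almost surely.

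3. Put $\zeta_n=\int_{t_n}^{t_{n+1}}\eta\,\dd C\asymp\eta_n\Delta_n$, and consider the quadratic form
\[
Q(v)=\sum_{n,m}e^{-|\log\eta_n-\log\eta_m|}\,v_nv_m .
\]
Its kernel is positive semi-definite. By \eqref{eq.doubling}, $\mathcal S$ is finite if and only if $Q(\zeta)$ is. Let $f_n=\Phi_1(\eta_nh_n^2)$ and $g_n=\Phi_2(\eta_nh_n^2)\ge f_n^2$. If $\sum g_n=\infty$, then $Q(\zeta)\ge\sum\zeta_n^2=\infty$ by \eqref{eq.series}.

Suppose now that $\sum g_n<\infty$. Then $\hat\zeta_n=\min(1,\zeta_n)$ equals $\zeta_n$ for all large $n$. Also $h_n\to0$, so that $\|E_n\|_2\le K2^n$ by Lemma \ref{lem.E}. By \eqref{eq.mom}, the means $\mu_n=\E\hat\zeta_n$ satisfy $\kappa f_n\le\mu_n\le Kf_{n+1}$, and $\E\hat\zeta_n^2\le Kg_{n+1}$.

Let $m\ge n+3$. The mean of $\hat\zeta_m$ given $E_{m-1}$ is uniformly bounded by $Kf_{m+1}$. By the last point of Lemma \ref{lem.E}, its mean given $E_{n+1}$ is therefore a Lipschitz function of $E_{n+1}$, with constant $K2^{-m}f_{m+1}$. The Cauchy--Schwarz inequality gives
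\[
|\mathrm{Cov}(\hat\zeta_n,\hat\zeta_m)|\le K\,2^{-|m-n|}\sqrt{g_{n+1}g_{m+1}},
\]
and this bound is clear when $|m-n|\le2$. So the covariances are absolutely summable. It follows that $\sum(\hat\zeta_n-\mu_n)$ converges in $L^2$, which yields the numbers $\gamma'_n$.

It also follows that $\sup_N\E\,Q_N(\hat\zeta-\mu)<\infty$, where $Q_N$ is the restriction of $Q$ to indices at most $N$. By Fatou's lemma and the triangle inequality for $Q_N^{1/2}$, almost surely $Q(\zeta)$ is finite if and only if $Q(\mu)$ is. By \eqref{eq.doubling}, this is equivalent to $Q(f)<\infty$, that is, to $S_*<\infty$.
\end{proof}

The first point, for $k=0$, completes the proof of Theorem \ref{th.finite}.

\subsection{Asymptotic behavior of the spatial components}

In the rest of the paper $M=\R^d$, and the horizon is infinite unless stated otherwise. In this subsection and the next, we condition on $\rho$. Then $C$ and $A$ are deterministic, and we also view $A$ as a measure on the clock interval $[0,C_\infty)$. The direction $\Theta_t=\vartheta(C_t)$ converges if and only if $C_\infty<\infty$, that is, $S_0<\infty$.

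\begin{prop}\label{pro.conv}
The limits in cases 1, 2 and 4 of Theorem \ref{th.flat} exist. If $S_0<\infty$, the non-decreasing process $\delta_t=\eta(t)-\langle x_t,\Theta_\infty\rangle$ is almost surely bounded when $S_1<\infty$, and almost surely unbounded when $S_1=\infty$.
\end{prop}

\begin{proof}
\emph{Case 1.} We have $\dd(x-\eta\Theta)=-\Theta\,\dd(\eta-A)-\eta\,\dd\Theta$. The integral $\int\eta\,\dd\Theta$ has bracket $(d-1)\int\eta^2\dd C<\infty$, and its drift has total variation $\lambda\int\eta\,\dd C<\infty$. So it converges, and we conclude with Lemma \ref{lem.E}.

\emph{Case 4.} In the clock time, let $\omega_v=\int_v^\infty e^{-\lambda(v'-v)}A(\dd v')$. Since $\sum a_k^2<\infty$, we have $\omega_v\to0$ and $\int\omega_v^2\,\dd v<\infty$. The process $x+\omega\vartheta$ is a martingale with bracket $(d-1)\int\omega_v^2\,\dd v$. Hence it converges, and so does $x$.

\emph{The process $\delta$.} Let $S_0<\infty$ and $\Gamma_v=1-\langle\hat\vartheta_v,\Theta_\infty\rangle$. Then
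\[
\dd\delta=\dd(\eta-A)+\Gamma_{\bar C}\,\dd A,\qquad \E\,\Gamma_v=1-e^{-\lambda v}.
\]
The integral $\int\bar C\,\dd A$ is finite if and only if $\int\eta\,\dd C$ is, that is, $S_1<\infty$. If it is finite, then $\delta$ is bounded. If it is infinite, use that $\PP(\Gamma_v\ge\kappa v\mid\Theta_\infty)\ge1/2$ for small $v$. Jeulin's lemma and Blumenthal's law show that $\delta$ is unbounded.

\emph{Case 2.} Here $\mathcal S<\infty$. This gives $\int\eta\bar C^2\,\dd\eta\le\mathcal S/2<\infty$. It also gives $\eta(t)\bar C_t\to0$, because $\eta(t)^2\bar C_t^2$ is bounded by the part of $\mathcal S$ which comes from $[t,\infty)^2$. For $v\le v'$, the Markov property yields
\[
\mathrm{Cov}(\Gamma_v,\Gamma_{v'})=e^{-\lambda(v'-v)}\,\mathrm{Var}(\Gamma_v)\le Kv^2 .
\]
So $\int^t(\Gamma_{\bar C}-\E\Gamma_{\bar C})\,\dd A$ converges in $L^2$, conditionally on $\rho$. Next, up to terms which converge as $t\to\infty$,
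\[
\int_1^t(1-e^{-\lambda\bar C})\,\dd A\;\simeq\;\lambda\int_1^t\bar C\,\dd\eta\;\simeq\;\lambda\int_1^t\eta\,\dd C .
\]
By Proposition \ref{pro.clock}, $\delta_{t_n}-\lambda\gamma_n'$ converges in probability under $\PP$.
\end{proof}

\subsection{A Liouville theorem for the divergent coordinates}

A bounded tail variable is a function $Z(x,q)$ of the initial position $x$ and of the path $q$. It takes the same value on two trajectories which agree after some time. Convolution in $x$ preserves this property, and mollifications of $Z$ converge to $Z$ almost surely. It is therefore enough to study \emph{smooth} tail variables, namely those which are $C^2$ in $x$ with uniformly bounded derivatives. We write $\nabla Z$ for the gradient in $x$.

With $\rho$ fixed, $Z$ is a function of $x$ and of $\vartheta$. If $\vartheta'=\vartheta$ outside a compact subset of $[0,C_\infty)$, then
\begin{equation}\label{eq.cocycle}
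Z(x,\vartheta')=Z\Big(x+\int(\vartheta'-\vartheta)\,\dd A,\ \vartheta\Big).
\end{equation}

\begin{lem}\label{lem.bessel}
Let $J_k$ be compact subintervals of $(0,C_\infty)$ which eventually leave every compact subset of $[0,C_\infty)$. Assume that $J_k$ and $J_l$ have disjoint interiors when $|k-l|\ge3$. Let $\chi_k$ be Lipschitz functions supported in $J_k$, with $\sup_k\int(\chi_k')^2<\infty$. Let $\Omega_k$ be uniformly bounded random skew-symmetric matrices, which depend only on the values of $\vartheta$ at the ends of $J_k$ and, if $C_\infty<\infty$, on $\Theta_\infty$. Put
\[
V_k=\Omega_k\int\chi_k\,\vartheta\,\dd A .
\]
Fix $x$ and a smooth tail variable $Z$. Suppose that $\langle\nabla Z,V_k\rangle/b_k$ converges weakly in $L^2$ to $Y$, where the $b_k>0$ are deterministic and $\sum b_k^2=\infty$. Then $Y=0$.
\end{lem}

\begin{proof}
We start with an integration by parts of Cameron--Martin type. Let $\Omega$ be a deterministic skew-symmetric matrix. The path $e^{\eps\chi_k(v)\Omega}\vartheta_v$ is a spherical Brownian motion with drift $\eps\chi_k'\Omega\vartheta$. By Girsanov's theorem, its law has density $\exp(\eps N-\eps^2\langle N\rangle/2)$ with respect to that of $\vartheta$, where
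\[
N=N_k(\Omega)=\int\chi_k'\,\langle\Omega\vartheta,\dd\vartheta\rangle .
\]
Let $G$ be a bounded function of the path outside the interior of $J_k$. It is unchanged by the perturbation. Using \eqref{eq.cocycle} and differentiating at $\eps=0$, we obtain
\begin{equation}\label{eq.ibp}
\E\Big[G\,\Big\langle\nabla Z,\Omega\int\chi_k\vartheta\,\dd A\Big\rangle\Big]=\E[GZN_k(\Omega)],\qquad \E[GN_k(\Omega)]=0 .
\end{equation}
The second identity is the first one for $Z=1$.

Expand $\Omega_k$ in a fixed basis, and define $N_k=N_k(\Omega_k)$ by linearity. The coefficients can be absorbed in $G$, so \eqref{eq.ibp} holds for $\Omega_k$. The variables $N_k$ are bounded in $L^2$. If $|k-l|\ge3$, then $N_l$ is a function of the path outside the interior of $J_k$, so $\E[N_kN_l]=0$.

Now let $G$ be a bounded function of $\vartheta$ on $[0,a]$, with $a<C_\infty$. Then $\E[G\langle\nabla Z,V_k\rangle]=\E[GZN_k]$ for all large $k$. By Bessel's inequality in each residue class modulo $3$, these numbers are square summable. Divided by $b_k$, they converge to $\E[GY]$. Since $\sum b_k^2=\infty$, this forces $\E[GY]=0$. Such variables $G$ are dense in $L^2$, so $Y=0$.
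\end{proof}

\begin{prop}\label{pro.liouville}
Let $Z$ be a smooth tail variable. Almost surely, for all $x$:
\begin{enumerate}
\item $\nabla Z=0$ if $S_0=R=\infty$;
\item $\nabla Z$ is a multiple of $\Theta_\infty$ if $S_0<\infty=S_2$;
\item $\nabla Z=0$ if $S_0<\infty=S_*$.
\end{enumerate}
\end{prop}

\begin{proof}
By continuity we may fix $x$. We use Proposition \ref{pro.clock} to translate the hypotheses.

1. Here $C_\infty=\infty$ and $\sum a_k^2=\infty$, where $a_k=A([k,k+1])$. For $k\ge2$, let $J_k=[k-1,k+2]$, and let $\chi_k$ be the trapezoidal function equal to $1$ on $[k,k+1]$. Fix a unit vector $e$, and put
\[
\Omega_kw=\langle\vartheta_{k-1},w\rangle e-\langle e,w\rangle\vartheta_{k-1},\qquad
b_k=\int\chi_k(v)e^{-\lambda(v-k+1)}A(\dd v)\ge e^{-2\lambda}a_k .
\]
Then $V_k/b_k$ is bounded. Its mean given $\vartheta_{k-1}$ is $e-\langle e,\vartheta_{k-1}\rangle\vartheta_{k-1}$, so its mean is $(1-1/d)e$. Its weak limit points are measurable for the tail of $\vartheta$, which is trivial. Hence $V_k/b_k$ converges weakly to $(1-1/d)e$, and Lemma \ref{lem.bessel} gives $\langle\nabla Z,e\rangle=0$.

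2. Now $C_\infty<\infty$. We describe intervals and functions in the reversed time of $\hat\vartheta$, and we write $\theta=\Theta_\infty=\hat\vartheta_0$. For large $k$, put
\[
\eps_k=2^{-k},\qquad J_k=[\eps_k/2,4\eps_k],\qquad \hat a_k=A([\eps_k,2\eps_k]),\qquad \chi_k(v)=\sqrt{\eps_k}\,\chi(v/\eps_k),
\]
where $\chi$ is the trapezoidal function supported in $[1/2,4]$ and equal to $1$ on $[1,2]$. For $i=1,2$, Young's convolution inequality gives $\sum_k\eps_k^i(\sum_{j\le k}\hat a_j)^2\le K\sum_k\eps_k^i\hat a_k^2$. Since $\eta-A$ is bounded, we deduce that
\begin{equation}\label{eq.hardy}
\int\eta^2\,\dd C=\infty\ \Rightarrow\ \sum\eps_k\hat a_k^2=\infty,\qquad
\mathcal S=2\int\eta^2\bar C\,\dd C=\infty\ \Rightarrow\ \sum\eps_k^2\hat a_k^2=\infty .
\end{equation}
Take a fixed matrix $\Omega_k=\Omega$, and $b_k=\int\chi_k\,\dd A\ge\sqrt{\eps_k}\,\hat a_k$. Then $V_k/b_k$ converges boundedly to $\Omega\theta$. By Lemma \ref{lem.bessel}, $\langle\nabla Z,\Omega\theta\rangle=0$ for every skew-symmetric $\Omega$. This is the claim.

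3. Since $S_*=\infty$ implies $S_2=\infty$, we already know that $\nabla Z=Y\theta$ for a bounded real variable $Y$. Keep the same $J_k$ and $\chi_k$. Let $\hat\vartheta^\perp$ be the component of $\hat\vartheta$ orthogonal to $\theta$, and let $n_k$ be the unit vector along $\hat\vartheta^\perp_{\eps_k/2}$. Take $\Omega_kw=\langle n_k,w\rangle\theta-\langle\theta,w\rangle n_k$. Then
\[
\langle\nabla Z,V_k\rangle=Yw_k,\qquad w_k=\int\chi_k\,\langle n_k,\hat\vartheta\rangle\,\dd A .
\]
By the Markov property at time $\eps_k/2$ and by rotational symmetry,
\[
b_k:=\E[w_k\mid\theta]=\E\big|\hat\vartheta^\perp_{\eps_k/2}\big|\int\chi_k(v)\,e^{-\lambda(v-\eps_k/2)}A(\dd v)
\]
is deterministic. As $v\to0$, the $L^1$ and $L^2$ norms of $\hat\vartheta_v^\perp$ are both of order $\sqrt v$. Therefore $b_k\ge\kappa\eps_k\hat a_k$ and $\|w_k\|_2\le Kb_k$. The weak limit points of $w_k/b_k$ depend only on the germ of $\hat\vartheta$ at $0$. By Blumenthal's law they are functions of $\theta$, and so they are equal to $1$. Lemma \ref{lem.bessel} and \eqref{eq.hardy} give $Y=0$.
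\end{proof}

\subsection{Poisson boundary of the global diffusion}

\begin{proof}[Proof of Theorem \ref{th.flat}]
We finish with a version of the conditioning argument of \cite{A15,AT16}. Define an orthogonal projection $\Pi$ of $\R^d$ and a tail variable $\ell$ as follows.
\begin{itemize}
\item In cases 1 and 4, $\Pi=\mathrm{Id}$, and $\ell=y_\infty$ or $\ell=x_\infty$ respectively.
\item In case 2, $\Pi$ is the projection onto $\R\Theta_\infty$, and $\ell=-\delta_\infty\Theta_\infty$. Here $\delta_\infty$ is defined as an almost sure limit along a deterministic subsequence.
\item In cases 3 and 5, $\Pi=0$ and $\ell=0$.
\end{itemize}
The existence of these limits is a tail event of $q$ of probability one, and we work on this event. We have $\ell(x,q)=\Pi x+\ell(0,q)$. By Proposition \ref{pro.liouville}, a smooth tail variable $Z$ almost surely satisfies $Z(x,q)=Z(\Pi x,q)$ for all $x$.

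For $b\in\R^d$, put $Z^b(q)=Z(b-\ell(0,q),q)$. Given $t$, let $x^t=x^t(q)$ be the initial position for which $x_t=0$. Then $\ell(x^t,q)$ depends only on $q$ after time $t$. Moreover, almost surely,
\[
Z^b(q)=Z\big(x^t+b-\ell(x^t,q),\,q\big),
\]
because the two initial positions have the same projection. The right-hand side is the value of $Z$ on the trajectory which is at $b-\ell(x^t,q)$ at time $t$. So it also depends only on $q$ after time $t$.

Thus $Z^b$ is almost surely equal to a tail variable of $q$. By Proposition \ref{pro.q}, it is a function of $\Theta_\infty$ if $S_0<\infty$, and a constant otherwise. Finally, $b\mapsto Z^b$ is continuous, and $Z(x,q)=Z^b(q)$ for $b=\ell(x,q)$. Approximating $\ell$ by rational points, we see that $Z$ is almost surely a function of $(\Theta_\infty,\ell)$ if $S_0<\infty$, and of $\ell$ otherwise.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.causal}]
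Under $\PP$, the initial position has a positive density and is independent of $q$, and the law of $q$ is invariant under rotations. Hence the generators in Theorems \ref{th.finite} and \ref{th.flat} have laws equivalent to the volume measures of the spaces in which they take their values.

The causal boundary is described in \cite{AF}; see also \cite[Section 2.1]{A16}. If the horizon is finite, $\xi_\infty$ is identified with $x_\infty$, and Theorem \ref{th.finite} gives the first condition. If it is infinite, $\xi_\infty$ is future timelike infinity, unless $\eta(t)-\langle x_t,\theta\rangle$ has a finite limit $\delta$ for some unit vector $\theta$. In that event $\xi_\infty$ is identified with $(\theta,\delta)$.

When $S_0<\infty$, only $\theta=\Theta_\infty$ is possible, and by Proposition \ref{pro.conv} the limit is finite exactly when $S_1<\infty$. So $\xi_\infty$ generates the Poisson boundary in case 2 when $S_1<\infty$. It does not in case 1, where it forgets the transverse part of $y_\infty$. In case 2 with $S_1=\infty$, and in cases 3 and 4, $\xi_\infty$ is deterministic while the Poisson boundary is not trivial. In case 5 both are trivial.
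\end{proof}

\end{document}
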